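# Quasilinear Petrovskii systems: well-posedness in the largest critical space and the sharp Sobolev threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gallagher and Moussa proved that quasilinear systems satisfying Petrovskii's condition are locally well posed in $H^s(\mathbb T^d)$, $s>d/2$, and in $B^{d/p}_{p,1}$. We extend the theory to $B^0_{\infty,\infty}$, the largest scale-critical space. The data may be discontinuous and, for uniformly parabolic coefficients, need not be measures. We prove well-posedness at the endpoint $s=d/2$ and show that this threshold is sharp. In every dimension there is a smooth Petrovskii system with a nonzero bounded solution that starts from zero and belongs to the $H^s$ energy space for all $s<d/2$.

## 1. Introduction

We study
$$\partial_tu-\operatorname{div}(a(u)\nabla u)=F,\qquad u(0)=u_0,\tag{1}$$
for $\mathbb R^N$-valued $u$ on $\mathbb R^d$ or $\mathbb T^d=\mathbb R^d/\mathbb Z^d$. Functions on the torus are viewed as periodic functions. Here $(a\nabla u)_k=\sum_\ell a^{k\ell}\partial_\ell u$, with $a^{k\ell}\in M_N(\mathbb R)$.

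Let $\mathcal P$ be the open set of constant tensors $c$ such that, for $\xi\ne0$, all eigenvalues of $c[\xi]=\sum c^{k\ell}\xi_k\xi_\ell$ have positive real part. We assume **Petrovskii's condition**, $a:\mathbb R^N\to\mathcal P$. We assume no symmetry, coercivity or entropy structure. The isotropic case is $a^{k\ell}=\delta_{k\ell}A$. Put
$$E^s_T=C([0,T];H^s)\cap L^2(0,T;H^{s+1}),\qquad \mathcal D^s_T=H^s\times L^2(0,T;H^{s-1}).$$

### 1.1 Previous results

* Amann [Am] proved local well-posedness for Petrovskii systems in $W^{1,p}$, $p>d$.
* Gallagher and Moussa [GM] treat smooth isotropic systems on $\mathbb T^d$. They prove local well-posedness in $E^s_T$ for data in $\mathcal D^s_T$, $s>d/2$, with an $H^s$ blow-up criterion. They also treat data in $B^{d/p}_{p,1}\times L^1B^{d/p}_{p,1}$, $p<\infty$. All these initial data are continuous.
* Auscher and Bechtel [AB] prove global well-posedness for *scalar* equations with bounded uniformly continuous data, and existence for bounded data. They list three open problems: systems, conditions for uniqueness with irregular data, and existence for VMO data.
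* Small $L^\infty$ data are treated for particular systems by Koch and Lamm [KL] and by Seis and Winkler [SW].
* Chen, Hu and Nguyen [CHN] treat quasilinear systems with coercive symbols and data close to smooth functions in a critical sup-type norm. For the Peskin problem they relax closeness to a $B_{\infty,\infty}$ norm, retaining the sup-norm bound. They indicate that this is possible for their other models.
* Le [Le] gives continuation criteria of BMO type for strongly elliptic systems with $W^{1,p}$ data.

To my knowledge, the results below have not been obtained before.

### 1.2 Definitions

For a tempered distribution $f$ and $0<T\le\infty$, set
$$[f]_T=\sup_{0<h<T}h^{1/2}\|\nabla e^{h\Delta}f\|_\infty .$$
We use the standard characterizations
$$\|f\|_{B^0_{\infty,\infty}}\simeq\|e^\Delta f\|_\infty+[f]_1,\qquad \|f\|_{B^{-1/4}_{\infty,\infty}}\simeq\sup_{0<h<1}h^{1/8}\|e^{h\Delta}f\|_\infty.$$
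Every translation- and dilation-invariant seminorm that controls $|\nabla e^\Delta f(0)|$ controls $[f]_\infty$. In this sense $[\,\cdot\,]_\infty$ is the weakest critical seminorm.

Let $b^0$ be the space of $f\in B^0_{\infty,\infty}$ with $[f]_T\to0$ as $T\to0$. On the torus it contains $C^0$, VMO, $H^{d/2}$ and every $B^{d/p}_{p,q}$ with $q<\infty$. It also contains $\sum_{j\ge1}j^{-1/2}\cos(2^j\pi x_1)$, which is not a measure.

Write $S_T=(0,T)\times\mathbb R^d$ and $Q_r(t,x)=(t-r^2,t)\times B_r(x)$. Define
$$\operatorname{osc}_Tu=\sup_{Q=Q_r(t,x)\subset S_T}|Q|^{-2}\iint_{Q\times Q}|u(X)-u(Y)|\,dX\,dY.$$
We say that $u$ has *vanishing mean oscillation* if this supremum, restricted to $r\le r_0$, tends to $0$ with $r_0$.

A *solution* on $S_T$, $T<\infty$, is a locally integrable $u$ such that $\sup_x\int_0^T\int_{B_1(x)}|\nabla u|^{3/2}<\infty$ and Duhamel's formula holds:
$$u=z+J\big((a(u)-I)\nabla u\big).\tag{2}$$
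Here
$$z=e^{t\Delta}u_0+z_F,\qquad z_F(t)=\int_0^te^{(t-\tau)\Delta}F\,d\tau,\qquad JG(t)=\int_0^te^{(t-\tau)\Delta}\operatorname{div}G\,d\tau.$$
For $T=\infty$ we require this on each finite strip. Solutions are continuous in time with values in $\mathcal S'$, and can be restarted and concatenated. Every distributional solution in $E^0_T$ with $a(u)$ bounded is a solution in this sense.

For unbounded data we use the following uniformity hypothesis.

**(U)** The map $a$ is globally Lipschitz and takes values in a compact set $\mathcal K\subset\mathcal P$.

### 1.3 Results

**Theorem A (the largest critical space).** *Assume (U) and $F=0$. There are $\varepsilon_0,\delta_0,C>0$, depending only on $d,N,\mathcal K$ and $\operatorname{Lip}a$, with the following properties. Let $0<T\le\infty$, and let $u_0\in\mathcal S'(\mathbb R^d)$ satisfy $[u_0]_T\le\varepsilon_0$.*

1. *There is exactly one solution on $S_T$ with $\operatorname{osc}_Tu\le\delta_0$. It is continuous for $t>0$, and*
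$$\|u-e^{t\Delta}u_0\|_{L^\infty(S_T)}+\operatorname{osc}_Tu+\sup_t[u(t)]_T\le C[u_0]_T.$$
2. *If $T<\infty$, two such solutions satisfy*
$$\sup_{t\le T}\|u(t)-v(t)\|_{B^{-1/4}_{\infty,\infty}}\le C_T\|u_0-v_0\|_{B^{-1/4}_{\infty,\infty}}.$$
3. *If $T<\infty$, the solution map is continuous from $B^0_{\infty,\infty}$ to $L^\infty(0,T;B^0_{\infty,\infty})$ at every such $u_0$ that lies in $b^0$.*

Thus every datum in $b^0$ or $\mathrm{VMO}(\mathbb R^d)$, of any size, has a local solution. Data that are small in the homogeneous seminorm $[\,\cdot\,]_\infty$ have global solutions.

For bounded data, (U) is unnecessary. Fix $\alpha\in(0,1)$ and set
$$\mathcal F_T=L^1(0,T;B^0_{\infty,1})+L^2(0,T;B^{\alpha-1}_{\infty,\infty}).$$
Every force allowed in [GM] belongs to this space for some $\alpha$.

**Theorem B (arbitrary coefficients).** *Let $a:\mathbb R^N\to\mathcal P$ be locally Lipschitz. On $\mathbb T^d$, let $u_0\in L^\infty\cap b^0$, and let $F\in\mathcal F_T$ for all finite $T$.*

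1. *There is a maximal solution with $u-e^{t\Delta}u_0\in C([0,T^*)\times\mathbb T^d)$. Every bounded solution of vanishing mean oscillation with the same data agrees with it on their common interval.*
2. *For every $M$ there is $\varepsilon(M)>0$ such that, for $T\le1$,*
$$\|u_0\|_\infty\le M,\quad [u_0]_T+\|F\|_{\mathcal F_T}\le\varepsilon(M)\quad\Longrightarrow\quad T^*>T.$$
*If $F=0$, every finite $T$ is allowed. If $T^*<\infty$, $t_k\uparrow T^*$ and $\|u(t_k)\|_\infty\le M$, then $\liminf_k[u(t_k)]_{T^*-t_k}\ge\varepsilon(M)$.*
3. *If $a$ is smooth, $s>0$, $T<T^*$ and $(u_0,F)\in\mathcal D^s_T$, then $u\in E^s_T$.*

**Theorem C (the endpoint).** *Let $a:\mathbb R^N\to\mathcal P$ be smooth, and work on $\mathbb T^d$.*

1. *Suppose that (U) holds and all derivatives of $a$ are bounded. For every $(u_0,F)\in\mathcal D^{d/2}_1$ there are $T>0$ and a unique solution in $E^{d/2}_T$. The same $T$ works on a neighbourhood of the data, and there the solution map is continuous into $E^{d/2}_T$.*
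2. *Without these extra assumptions on $a$, the same holds for data in $\mathcal D_1^{d/2}\cap(L^\infty\times\mathcal F_1)$, with existence and uniqueness in $E^{d/2}_T\cap L^\infty$.*

**Theorem D (sharpness).** *Let $d\ge1$. The following examples are isotropic.*

1. *For $N=2d+1$ there is a smooth $A$, with $A-I$ compactly supported and $(A-I)^2=0$, such that:*
   * *On $\mathbb R^d$, problem (1) with $u_0=0$ and $F=0$ has a solution $\Phi(x/\sqrt t)$, where $\Phi\ne0$ is a Schwartz function. It belongs to $L^\infty\cap E^s_T$ for all $0\le s<d/2$.*
   * *On $\mathbb T^d$ there are $T>0$ and a smooth $F$ such that the data $(0,F)$ have two solutions belonging to all these spaces. The solution map on smooth, uniformly bounded data is discontinuous at $(0,F)$ from $\mathcal D^s_T$ to distributions.*
2. *For $N=2$ there are a smooth $A$ with spectrum $\{1\}$ and a datum $u_0\in H^{d/2}(\mathbb T^d)$ such that (1), with $F=0$, has no solution in $E^{d/2}_T$ for any $T>0$.*

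So, for the class of systems in [GM] and bounded data, well-posedness in $H^s$, $s\ge0$, holds **exactly when $s\ge d/2$**. Part 2 shows that at the endpoint one cannot drop both boundedness of the data and uniformity of the coefficients.

Theorem A gives local-in-time answers, under (U), to the three questions of [AB]; see also the remark in Section 4. We do not treat boundary conditions. At $s=d/2$ we prove continuous dependence, not the Lipschitz dependence that [GM] obtain for $s>d/2$.

**Method.** We have $|\nabla e^{t\Delta}u_0|\le[u_0]_T\,t^{-1/2}$. The function $t^{-1/2}$ is not square integrable, and quadratic Carleson norms as in [KT] lead to BMO data. But $t^{-1/2}$ does lie in a scale-invariant Morrey space with exponent $3/2$, and the flux is linear in $\nabla u$. Moreover, the heat extension has small mean oscillation in space-time even when $u_0\notin\mathrm{BMO}$. We therefore solve the equation below the energy exponent.

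The linear step adapts the known commutator method for VMO coefficients [BC, PaS]; see also [DK]. The potential estimates follow Adams [Ad] and Hedberg [He]. Section 5 uses Meyer's telescoping argument (see [BCD]) and Tao's frequency envelopes.

## 2. Linear estimates

In this section $T=1$ and $S=S_1$. Put $n=d+2$ and $\rho(t,x)=\max(|t|^{1/2},|x|)$. Let $\Gamma$ be the heat kernel, and let $\langle f\rangle_Q$ denote an average. Functions on a strip are extended by zero. Define
$$\|f\|_{\mathcal M^p}^p=\sup_{X,r}\,r^{3/2}\langle|f|^p\rangle_{Q_r(X)},\qquad f^*(X)=\sup_r\langle|f|\rangle_{Q_r(X)}.$$
For functions on $S$, a covering argument shows that radii $r\le1$ give an equivalent norm, because $3/2<2$. Hölder's inequality then gives
$$\|fg\|_{\mathcal M^{6/5}}\le\|f\|_{\mathcal M^6}\|g\|_{\mathcal M^{3/2}},\qquad \mathcal M^{3/2}\subset\mathcal M^{6/5}.\tag{3}$$
For functions on the torus it also gives
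$$\|f\|_{\mathcal M^p}\lesssim\|f\|_{L^{2np/3}((0,1)\times\mathbb T^d)}.\tag{4}$$

### 2.1 Weights and singular integrals

We use $p\in\{6/5,3/2,2\}$ and the parabolic $A_1$ weights
$$w(Y)=\big(1+\rho(Y-X)/r\big)^{1/2-n},\qquad X\in\mathbb R^{1+d},\ r>0.$$
They are integrable on $S$. Thus $L^p(S,w)$ decreases with $p$ and contains the uniformly locally $L^p$ functions. All weighted bounds below are uniform in $X$ and $r$.

For a Schwartz function $\kappa$ of mean zero, possibly matrix-valued, let $\mathcal T_\kappa$ be principal value convolution with $1_{t>0}\,t^{-n/2}\kappa(x/\sqrt t)$. Its multiplier
$$\int_0^\infty e^{-it\tau}\widehat\kappa(\sqrt t\,\xi)\,\frac{dt}t$$
is bounded. Its kernel is smooth off the origin and parabolically homogeneous of degree $-n$. So it is a Calderón–Zygmund operator for the metric $\rho$.

We use the classical theorem that, on a space of homogeneous type, the maximal operator, Calderón–Zygmund operators and their commutators with BMO functions are bounded on $L^p(w)$ for $1<p<\infty$ and $w\in A_p$ [Ca, CRW, PrS]. It gives, on $L^p(\mathbb R^{1+d},w)$,
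$$\|f^*\|\lesssim\|f\|,\qquad\|\mathcal T_\kappa\|\lesssim|\kappa|_*,\qquad\|[\beta,\mathcal T_\kappa]\|\lesssim|\kappa|_*\|\beta\|_{\mathrm{BMO}}.\tag{5}$$
Here $\beta$ is scalar and $|\cdot|_*$ is a fixed Schwartz seminorm. Uniformity in $X,r$ follows by translation and dilation.

Call an operator $R$ *causal* if, for each $t_0$, the values of $Rg$ for $t<t_0$ depend only on those of $g$ for $t<t_0$. The operators in (5) are causal, so restriction to $S$ respects their compositions.

**Lemma 1.** *Let $R$ be causal and uniformly bounded on the spaces $L^p(S,w)$. Then*
$$\langle|Rg|^p\rangle_{Q_r(X)}\lesssim\sum_{k\ge0}2^{k/2}\langle|g|^p\rangle_{Q_{2^kr}(X)}.\tag{6}$$
*In particular, $R$ is bounded on $\mathcal M^p$. If $p=2$ and $R$ preserves $\ell$-periodicity, then $R$ is bounded on $\ell$-periodic $L^2$, uniformly in $\ell$.*

*Proof.* Replace $g$ by zero after the time of $X$, use the weight with parameters $X,r$, and decompose dyadically. This gives (6). Multiplying by $r^{3/2}$ produces the convergent series $\sum2^{-k}$. For periodic $g$ and $r\ge1+\ell$, the integral $\int_S|g|^2w$ with $X=0$ is comparable to $(r/\ell)^d$ times the integral of $|g|^2$ over one cell. ∎

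**Lemma 2.** *For bounded scalar $\beta$ on $S$, the norm of $[\beta,\mathcal T_\kappa]$ on $L^p(S,w)$ is at most $C|\kappa|_*\operatorname{osc}_1\beta$.*

*Proof.* Let $\delta=\operatorname{osc}_1\beta$. Fix $\eta\in C_c^\infty(B_1)$ of integral one, and put
$$\beta_0(x)=\int_0^1(\eta*\beta(t))(x)\,dt.$$
Then $|\nabla\beta_0|\lesssim\delta$, and $\langle|\beta-\beta_0|\rangle_Q\lesssim\delta$ on each $Q=(0,1)\times B_1(x)$.

Extend $\beta_1=\beta-\beta_0$ to be even and $2$-periodic in time. A cylinder of radius at most one folds, at most two-to-one, into a cylinder of the same radius in $S$. On larger cylinders the average of $|\beta_1|$ is $O(\delta)$. Hence $\|\beta_1\|_{\mathrm{BMO}}\lesssim\delta$, and (5) handles $\beta_1$.

On $S$, time differences are less than one. The kernel of $[\beta_0,\mathcal T_\kappa]$ is therefore bounded by $C\delta|\kappa|_*\rho^{1-n}(1+\rho)^{-2}$. Thus $|[\beta_0,\mathcal T_\kappa]g|\lesssim\delta|\kappa|_*g^*$, and (5) applies again. ∎

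### 2.2 Coefficients with small oscillation

For $c\in\mathcal P$, let $\widehat\kappa_c(\xi)=(-\xi_k\xi_\ell e^{-c[\xi]})_{k,\ell}$. Locally uniformly in $c$, we have $|e^{-c[\xi]}|\le Ce^{-\lambda|\xi|^2}$ for some $\lambda>0$. Differentiating the exponential by Duhamel's formula shows that $c\mapsto\kappa_c$ is smooth into the mean-zero Schwartz functions.

The operator $\mathcal T_c:=\mathcal T_{\kappa_c}$ has multiplier $\big(-\xi_k\xi_\ell(i\tau+c[\xi])^{-1}\big)_{k,\ell}$. In particular, $\mathcal T:=\mathcal T_I=\nabla J$. The resolvent identity gives
$$\mathcal T_c-\mathcal T=\mathcal T(c-I)\mathcal T_c=\mathcal T_c(c-I)\mathcal T,$$
and hence
$$\big(I-\mathcal T(c-I)\big)^{-1}=I+\mathcal T_c(c-I).\tag{7}$$

**Lemma 3.** *There is $\delta=\delta(\mathcal K)>0$ with the following property. If $b:S\to\mathcal K$ is measurable and $\operatorname{osc}_1b\le\delta$, then*
$$L_bg=g-\mathcal T((b-I)g)$$
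*is invertible on each $L^p(S,w)$. The inverse $R_b$ is causal and uniformly bounded, so Lemma 1 applies to it.*

*Proof.* Multiply $c\mapsto\kappa_c(c-I)$ by a function in $C_c^\infty(\mathcal P)$ equal to one on $\mathcal K$, and expand in Fourier series on a large cube. This gives
$$\mathcal T_c(c-I)=\sum_\nu e_\nu(c)\mathcal T_\nu\qquad(c\in\mathcal K).$$
The $e_\nu$ are scalar exponentials with $\operatorname{Lip}e_\nu\lesssim|\nu|$. The operators are $\mathcal T_\nu=\mathcal T_{\kappa_\nu}$, where $|\kappa_\nu|_*$ decays faster than any power of $|\nu|$. Hence
$$\Pi=I+\sum_\nu e_\nu(b)\mathcal T_\nu$$
is bounded and causal.

Write $b-I=\sum_lb_l\Lambda_l$, with scalar functions $b_l$ and a fixed basis of constant tensors $\Lambda_l$. In $\Pi L_b$, move all scalar multipliers to the left. By Lemma 2, the error has norm $O(\delta)$. The resulting operator is
$$I+\sum_\nu e_\nu(b)\mathcal T_\nu-\sum_lb_l\mathcal T\Lambda_l-\sum_{\nu,l}e_\nu(b)b_l\mathcal T_\nu\mathcal T\Lambda_l.$$
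Applied to $g$ and evaluated at $X$, it equals
$$\Big[\big(I+\mathcal T_c(c-I)\big)\big(I-\mathcal T(c-I)\big)g\Big](X)\Big|_{c=b(X)}=g(X)$$
by (7). To justify the substitution, note that for almost every $X$ the series converge absolutely and uniformly in $c$. The identity therefore extends from a countable dense subset of $\mathcal K$ to all of $\mathcal K$.

Thus $\Pi L_b=I+O(\delta)$. The same argument, using $\operatorname{osc}_1e_\nu(b)\lesssim|\nu|\delta$, gives $L_b\Pi=I+O(\delta)$. For small $\delta$, the operator $L_b$ is invertible, and its inverse $\sum_{k\ge0}(I-\Pi L_b)^k\Pi$ is causal. ∎

### 2.3 The potential $J$

Define
$$\mathcal N_T(v)=\operatorname{osc}_Tv+\|1_{S_T}\nabla v\|_{\mathcal M^{3/2}}+\sup_{t\le T}[v(t)]_T.$$
The rescaling $v\mapsto v(Tt,\sqrt Tx)$ turns $\mathcal N_T$ into $\mathcal N_1$.

**Lemma 4.**

(a) $\mathcal N_1(JG)\lesssim\|G\|_{\mathcal M^{3/2}}$.

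(b) $\|JG\|_{\mathcal M^6}+\sup_{t\le1}\|JG(t)\|_{B^{-1/4}_{\infty,\infty}}\lesssim\|G\|_{\mathcal M^{6/5}}$.

(c) $|JG(X)|\lesssim\int_0^\infty\langle|G|\rangle_{Q_r(X)}\,dr$.

(d) *Suppose that $\rho(X-Y)\le\lambda$, and that the averages of $|G|$ on $Q_r(X)$ and $Q_r(Y)$ are at most $\mu(r)$, where $\mu\in L^1(0,\infty)$. Then*
$$|JG(X)-JG(Y)|\lesssim\int_0^{2\lambda}\mu(r)\,dr+\frac{\rho(X-Y)}\lambda\|G\|_{\mathcal M^{3/2}}.$$

*Proof.* The kernel $k=1_{t>0}\nabla\Gamma$ is smooth off the origin and homogeneous of degree $1-n$. Since $\rho^{1-n}\simeq\int_\rho^\infty r^{-n}dr$, we get (c).

Averages of $|G|$ on cylinders of radius $r$ are bounded by $r^{-1}\|G\|_{\mathcal M^{3/2}}$ and by $r^{-5/4}\|G\|_{\mathcal M^{6/5}}$. Dyadic summation gives
$$\int\frac{|G(Z)|\,dZ}{(\lambda+\rho(X-Z))^{n}}\lesssim\frac{\|G\|_{\mathcal M^{3/2}}}{\lambda},\qquad \int\frac{|G(Z)|\,dZ}{(\lambda+\rho(X-Z))^{n-1}}\lesssim\frac{\|G\|_{\mathcal M^{6/5}}}{\lambda^{1/4}}.\tag{8}$$

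Split $k=k'+k''$ smoothly, with $k'$ supported in $\{\rho<\lambda\}$ and $k''=0$ on $\{\rho<\lambda/2\}$. Then $\|k'\|_{L^1}\lesssim\lambda$ and
$$|k'*G(X)|\lesssim\int_0^{2\lambda}\langle|G|\rangle_{Q_r(X)}\,dr.$$
For $\rho(X-Y)\le\lambda$ we also have
$$|k''(X-Z)-k''(Y-Z)|\lesssim\rho(X-Y)\,(\lambda+\rho(X-Z))^{-n}.$$
Together with (8), this proves (d).

On a cylinder $Q$ of radius $r$, take $\lambda=2r$. Both $\langle|k'*G|\rangle_Q$ and the oscillation of $k''*G$ on $Q$ are $O(\|G\|_{\mathcal M^{3/2}})$. This bounds $\operatorname{osc}_1JG$. Lemma 1 bounds $\nabla JG=\mathcal TG$.

The kernels of $\nabla e^{h\Delta}J$ and $e^{h\Delta}J$ are bounded by $C(\sqrt h+\rho)^{-n}$ and $C(\sqrt h+\rho)^{1-n}$. So (8) with $\lambda=\sqrt h$ completes (a) and gives the Besov bound in (b).

Finally, (c) gives
$$|JG|\lesssim\int_0^\infty\min\big(G^*,r^{-5/4}\|G\|_{\mathcal M^{6/5}}\big)\,dr\lesssim(G^*)^{1/5}\|G\|_{\mathcal M^{6/5}}^{4/5}.$$
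By Lemma 1, $G\mapsto G^*$ is bounded on $\mathcal M^{6/5}$. Taking sixth powers finishes (b). ∎

## 3. The nonlinear problem

Put
$$\omega_z(t,r)=\sup_x\langle|\nabla z|^{3/2}\rangle_{Q_r(t,x)}^{2/3}.$$

**Proposition 5.** *Assume (U). There are $\varepsilon_*,\delta_0>0$, independent of $T<\infty$, such that if $\mathcal N_T(z)\le\varepsilon_*$, then (2) has exactly one solution with $\operatorname{osc}_Tu\le\delta_0$. It has the following properties.*

(a) *$\mathcal N_T(u)\lesssim\mathcal N_T(z)$, and $\|u(t)-z(t)\|_\infty\lesssim\int_0^\infty\omega_z(t,r)\,dr$.*

(b) *If $\omega_z(t,r)\le\mu(r)$ for $t\in[\tau,T]$, with $\mu\in L^1(0,\infty)$, then $u-z$ is uniformly continuous on $[\tau,T]\times\mathbb R^d$. Its modulus of continuity depends only on $\mu$ and the constants in (U).*

(c) *Two such solutions satisfy*
$$\sup_{t\le T}\|(u_1-z_1)(t)-(u_2-z_2)(t)\|_{B^{-1/4}_{\infty,\infty}}\le C_T\,D(z_1-z_2),$$
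*where $D(f)=\|f\|_{\mathcal M^6}+\|\nabla f\|_{\mathcal M^{6/5}}$.*

*Proof.* Rescale to $T=1$. Put $\varepsilon=\mathcal N_1(z)$ and $\delta_0=\delta/(1+\operatorname{Lip}a)$, with $\delta$ from Lemma 3. Let $C_1$ bound $(b-I)R_b$ on $\mathcal M^{3/2}$ for all $b$ allowed in that lemma. By (3) and Fatou's lemma,
$$\mathcal B=\{G:\|G\|_{\mathcal M^{3/2}}\le C_1\varepsilon\}$$
is complete for the $\mathcal M^{6/5}$ distance.

*Existence.* For $G\in\mathcal B$ put $v=z+JG$. If $\varepsilon_*$ is small, Lemma 4(a) gives $\mathcal N_1(v)\le C\varepsilon\le\delta_0$. We may therefore define
$$b=a(v),\qquad g=R_b\nabla z,\qquad\Theta_z(G)=(b-I)g\in\mathcal B.$$
The equation $L_bg=\nabla z$ says that
$$g=\nabla\big(z+J\Theta_z(G)\big).\tag{9}$$
Thus a fixed point of $\Theta_z$ gives a solution $u=z+JG$.

For two pairs $(z_i,G_i)$, we have
$$g_1-g_2=R_{b_1}\big[\nabla(z_1-z_2)+\mathcal T((b_1-b_2)g_2)\big].$$
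By (3) and Lemma 4(b),
$$\|(b_1-b_2)g_2\|_{\mathcal M^{6/5}}\lesssim\varepsilon_*\big(\|z_1-z_2\|_{\mathcal M^6}+\|G_1-G_2\|_{\mathcal M^{6/5}}\big).$$
Consequently
$$\|\Theta_{z_1}(G_1)-\Theta_{z_2}(G_2)\|_{\mathcal M^{6/5}}\le C\,D(z_1-z_2)+C\varepsilon_*\|G_1-G_2\|_{\mathcal M^{6/5}}.$$
Choose $C\varepsilon_*\le1/2$. Then $\Theta_z$ is a contraction, which gives existence and the first bound in (a). The same inequality and Lemma 4(b) give (c).

*Uniqueness.* Let $u$ be any solution with $\operatorname{osc}_1u\le\delta_0$. Then $\nabla u\in L^{3/2}(S,w)$ and $L_{a(u)}\nabla u=\nabla z$. Lemma 3 gives $\nabla u=R_{a(u)}\nabla z$. Hence $(a(u)-I)\nabla u$ belongs to $\mathcal B$ and is the fixed point.

*Pointwise bounds.* By (6), the fixed point satisfies
$$\langle|G|\rangle_{Q_r(t,x)}\lesssim\sum_{k\ge0}2^{k/3}\omega_z(t,2^kr).$$
Integration in $r$ produces the convergent series $\sum2^{-2k/3}$. Lemma 4(c) now completes (a). Lemma 4(d), with majorant $C\sum2^{k/3}\mu(2^kr)$, gives (b). ∎

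By uniqueness, periodic data give periodic solutions, and the construction is compatible with restriction to shorter time intervals.

## 4. Rough data

**Lemma 6.**

(a) *Let $z=e^{t\Delta}u_0$ and $T<\infty$. Then $\mathcal N_T(z)\lesssim[u_0]_T$ and, for $0<t\le T$,*
$$\omega_z(t,r)\lesssim[u_0]_T\min(t^{-1/2},t^{1/6}r^{-4/3}).\tag{10}$$
*In particular, $\int_0^\infty\omega_z(t,r)\,dr\lesssim[u_0]_T$. Moreover, $D(z)\le C_T\|u_0\|_{B^{-1/4}_{\infty,\infty}}$.*

(b) *Let $T\le1$ and $F\in\mathcal F_T$. Then $z_F$ is continuous, and there is $\mu$ with $\omega_{z_F}(t,r)\le\mu(r)$ and*
$$\|z_F\|_\infty+\mathcal N_T(z_F)+\|\mu\|_{L^1}\lesssim\|F\|_{\mathcal F_T}.$$

(c) *On $\mathbb T^d$, for $T\le1$,*
$$\|\nabla f\|_{L^n}+D(f)\lesssim\|f\|_{E^{d/2}_T},\qquad \mathcal N_T(z_F)\lesssim\|F\|_{L^2(0,T;H^{d/2-1})}.$$

*Proof.* (a) Put $\varepsilon=[u_0]_T$. Then $|\nabla z|\le\varepsilon t^{-1/2}$ and $[z(t)]_T\le\varepsilon$. Integrating $t^{-3/4}$ gives (10) and the $\mathcal M^{3/2}$ bound.

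Since $\partial_tz=\operatorname{div}e^{t\Delta/2}\nabla z(t/2)$, we have $|\partial_tz|\lesssim\varepsilon/t$. On a cylinder $Q_r(t_0,x_0)\subset S_T$, it follows that
$$|z(t,x)-z(t_0,x_0)|\lesssim\varepsilon\big(1+\log(t_0/t)\big).$$
The average of this logarithm over $(t_0-r^2,t_0)$ is at most one. This bounds $\operatorname{osc}_Tz$.

Finally, if $\|u_0\|_{B^{-1/4}_{\infty,\infty}}\le1$, then $|z|^6+|\nabla z|^{6/5}\le C_Tt^{-3/4}$. This bounds $D(z)$.

(b) Fix a smooth radial $\chi$, equal to one for $|\xi|\le1$ and to zero for $|\xi|\ge2$. Put $P_j=\chi(2^{-j}D_x)$ for $j\ge0$, $P_j=0$ for $j<0$, and $\Delta_j=P_j-P_{j-1}$. For $t\le1$,
$$h_j(t):=\|\Delta_jz_F(t)\|_\infty\lesssim\int_0^te^{-c4^j(t-\tau)}\|\Delta_jF(\tau)\|_\infty\,d\tau.$$
By the inequalities of Bernstein and Hölder,
$$\omega_{\Delta_jz_F}(t,r)\lesssim2^jr^{-2/q}\|h_j\|_{L^q(0,T)}\qquad(q\ge3/2).$$
We treat the two summands of $\mathcal F_T$ separately.

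For $F\in L^1B^0_{\infty,1}$, put $f_j=\|\Delta_jF\|_{L^1L^\infty}$. Young's inequality gives $\|h_j\|_{L^q}\lesssim2^{-2j/q}f_j$. Hence
$$\omega_{\Delta_jz_F}(t,r)\lesssim2^jf_j\min\big(1,(2^jr)^{-4/3}\big).$$
This majorant has integral $O(f_j)$, and $\sum f_j\lesssim\|F\|$.

For $F\in L^2B^{\alpha-1}_{\infty,\infty}$, put $f_j=2^{-j}\|\Delta_jF\|_{L^2L^\infty}\lesssim2^{-j\alpha}\|F\|$. Now $\|h_j\|_\infty\lesssim f_j$ and $\|h_j\|_{L^{3/2}}\le\|h_j\|_{L^2}\lesssim2^{-j}f_j$. Hence
$$\omega_{\Delta_jz_F}(t,r)\lesssim f_j\min(2^j,r^{-1},r^{-4/3}).$$
This majorant has integral $O((1+j)f_j)$, which is summable.

In both cases the majorant is $O(f_j/r)$, which gives the Morrey bound. The series $\sum\Delta_jz_F$ converges uniformly, and its sup norm controls the other two terms of $\mathcal N_T$.

(c) Interpolation gives $E^{d/2}_T\subset L^n(0,T;H^{d/2+2/n})$. Sobolev embedding gives $H^{d/2-1+2/n}\subset L^n$ and $H^{d/2}\subset L^{4n}$. With (4), this proves the first inequality.

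The energy estimate for the heat equation is
$$\|z_F\|_{E^{d/2}_T}+\|\partial_tz_F\|_{L^2H^{d/2-1}}\lesssim\|F\|_{L^2H^{d/2-1}}.$$
By (4) and the embedding $H^{d/2}\subset B^0_{\infty,\infty}$, it remains only to bound $\operatorname{osc}_Tz_F$.

Let $\eta_r=r^{-d}\eta(\cdot/r)$, with $\eta$ as in Lemma 2. By Poincaré's inequality on time slices, the mean oscillation of $z_F$ on $Q=Q_r(t_0,x_0)$ is at most a constant times
$$r\langle|\nabla z_F|\rangle_Q+\int_{t_0-r^2}^{t_0}\|\eta_r*\partial_tz_F\|_\infty\,dt.$$
The first term is controlled by the Morrey norm. Cauchy–Schwarz on Fourier coefficients gives $\|\eta_r*f\|_\infty\lesssim r^{-1}\|f\|_{H^{d/2-1}}$ for $r\le1$. Cauchy–Schwarz in time then controls the second term. ∎

### Proof of Theorem A

For finite $T$, parts 1 and 2 follow from Proposition 5 and Lemma 6(a). For $T=\infty$, the solutions on finite strips agree by uniqueness, and the constants in part 1 do not depend on $T$.

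For part 3, let $u_0^k\to u_0$ in $B^0_{\infty,\infty}$ and put $v_k=u^k-e^{t\Delta}u_0^k$. Part 1 gives
$$\|v_k\|_{L^\infty(S_\tau)}\le C[u_0]_\tau+o(1)\qquad(k\to\infty).$$
On $[\tau,T]\times\mathbb R^d$, the $v_k$ are bounded and uniformly equicontinuous, by (10) and Proposition 5(b). They also converge in $L^\infty_tB^{-1/4}_{\infty,\infty}$, so they converge uniformly there. Since $[u_0]_\tau\to0$, they converge uniformly on $S_T$ to $u-e^{t\Delta}u_0$. The linear parts converge in $L^\infty_tB^0_{\infty,\infty}$. ∎

**Remark.** Theorem A also holds, for small $T$, for coefficients $a(t,x,u)$ that satisfy (U) uniformly and have a modulus of continuity in $(t,x)$ independent of $u$. The only change is the bound
$$\operatorname{osc}_Ta(\cdot,v)\le\operatorname{Lip}_u(a)\operatorname{osc}_Tv+o(1)\qquad(T\to0).$$

### Proof of Theorem B, parts 1 and 2

To *truncate $a$ beyond $R$* means to replace it by $a\circ\pi$, where $\pi\in C_c^\infty(\mathbb R^N;\mathbb R^N)$ is the identity on $\{|y|\le R\}$. The truncated coefficient satisfies (U). If $a$ is smooth, all derivatives of the truncation are bounded.

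*Existence.* Let $\|u_0\|_\infty\le M$ and truncate beyond $M+1$. For $\varepsilon(M)$ small enough, Proposition 5 and Lemma 6 give a solution with
$$\|u-e^{t\Delta}u_0\|_{L^\infty(S_T)}\le C_M\big([u_0]_T+\|F\|_{\mathcal F_T}\big)\le1.\tag{11}$$
Thus $|u|\le M+1$, and $u$ solves the original equation. The required smallness holds for small $T$, because $u_0\in b^0$. The restriction $T\le1$ is used only for $F$.

The solution is continuous for $0<t\le T$ by Proposition 5(b). Applying (11) on shorter intervals shows that $u-e^{t\Delta}u_0$ is also continuous at $t=0$. Since $u(T)$ is continuous, it belongs to $L^\infty\cap b^0$, and we can restart at $T$.

*Uniqueness.* The function $e^{t\Delta}u_0$ has vanishing mean oscillation. Indeed, its mean oscillation in $S_\tau$ is $O([u_0]_\tau)$, and it is uniformly continuous for $t\ge\tau/2$. So every solution with $u-e^{t\Delta}u_0\in C([0,T]\times\mathbb T^d)$ is bounded and has vanishing mean oscillation.

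Let $u'$ be another bounded solution of vanishing mean oscillation. Truncate beyond both ranges, and let $t_1$ be the largest time up to which they agree. Weak continuity gives $u'(t_1)=u(t_1)\in L^\infty\cap b^0$. If $t_1<T$, Proposition 5 applies to both solutions on a short interval starting at $t_1$, a contradiction.

This gives the maximal solution and the bound $T^*>T$. If the last assertion of part 2 failed, then restarting at a suitable $t_k$ with $T=T^*-t_k$ would extend $u$ beyond $T^*$. Here we use that the norm of $F$ on $(t_k,T^*)$ tends to zero. ∎

## 5. Sobolev regularity and the endpoint

**Proposition 7.** *Assume (U), with $a$ smooth and all its derivatives bounded. For each $s>0$ there is $\varepsilon_s\in(0,\varepsilon_*]$, independent of $T$, with the following property. If $z\in E^s_T$ on $\mathbb T^d$ and $\mathcal N_T(z)\le\varepsilon_s$, then the solution of Proposition 5 belongs to $E^s_T$. Moreover, $\|(I-P_j)u\|_{E^s_T}\to0$ as $j\to\infty$, uniformly when such $z$ range over a compact subset of $E^s_T$.*

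*Proof.* Rescale to $T=1$. This changes the period, but no constant below depends on the period. Let $\|\cdot\|$ be the space-time $L^2$ norm over one cell, and put $\varepsilon=\mathcal N_1(z)$. The heat energy estimate gives
$$\|\Delta_jJG\|_{L^\infty L^2}+2^j\|\Delta_jJG\|\lesssim\|\Delta_jG\|.\tag{12}$$
With $\gamma=\min(1,s/2)$, define
$$c_j=2^{-js}\sum_{k\ge0}2^{-\gamma|j-k|}2^{k(s+1)}\|\Delta_kz\|.$$
Then $(2^{js}c_j)\in\ell^2$, and
$$2^j\|\Delta_jz\|\le c_j,\qquad2^{-s-1}c_j\le c_{j+1}\le2^{-s/2}c_j.\tag{13}$$

For $K\ge1$, let $\mathcal B'$ be the set of periodic $G\in\mathcal B$ with $\|\Delta_jG\|\le Kc_j$ for all $j$. It contains $0$ and is closed, by weak lower semicontinuity. We show that $\Theta_z$ preserves it for suitable $K$ and $\varepsilon_s$. Implicit constants are independent of $K$.

Take $G\in\mathcal B'$, and let $v,b,g$ be as in Proposition 5. Lemmas 1 and 3 give $g\in L^2$. By (12) and (13),
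$$2^j\|\Delta_jv\|\lesssim Kc_j.\tag{14}$$
The multipliers $P_je^{-4^{-j}\Delta}$ are uniformly bounded on $L^\infty$, so $\|P_j\nabla f\|_\infty\lesssim2^j[f]_1$. Hence Lemma 4(a) and (9) give
$$\|\nabla^mP_jv\|_\infty\lesssim_m\varepsilon2^{jm}\quad(m\ge1),\qquad\|P_jg\|_\infty\lesssim\varepsilon2^j.\tag{15}$$

*Step 1: composition.* In $L^2$ we have
$$\tilde b:=b-a(0)=\sum_{i\ge0}q_i\Delta_iv,\qquad q_i=\int_0^1a'(P_{i-1}v+\theta\Delta_iv)\,d\theta.$$
By (15), $\|\nabla^mq_i\|_\infty\lesssim_m2^{im}$ for all $m\ge0$. Fix an integer $m>s+2$. Bernstein's inequality, (13) and (14) give
$$2^k\|\Delta_k\tilde b\|\lesssim K\sum_i2^{k-i}\min(1,2^{m(i-k)})\,c_i\lesssim Kc_k.\tag{16}$$

*Step 2: the commutator.* Put $H_j=\Delta_j(bg)-b\Delta_jg$ and $g_j=\sum_{|k-j|\le3}\Delta_kg$. Inspection of Fourier supports gives
$$H_j=[\Delta_j,a(P_jv)]g_j+[\Delta_j,b-a(P_jv)]g_j+\sum_{k\ge j-3}\Delta_j\big(\Delta_k\tilde b\;P_{k+5}(g-g_j)\big).$$
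Up to constants, the three terms are bounded respectively by
$$2^{-j}\|\nabla P_jv\|_\infty\|g_j\|,\qquad \|v-P_jv\|\,\|g_j\|_\infty,\qquad\sum_{k\ge j-3}\varepsilon2^k\|\Delta_k\tilde b\|.$$
By (13)–(16),
$$\|H_j\|\lesssim\varepsilon\sum_{|k-j|\le3}\|\Delta_kg\|+\varepsilon Kc_j.\tag{17}$$

*Step 3: absorption.* Applying $\Delta_j$ to $L_bg=\nabla z$ gives
$$\Delta_jg=R_b(\nabla\Delta_jz+\mathcal TH_j).$$
The bounded sequence $x_j=\|\Delta_jg\|$ therefore satisfies
$$x_j\le C(1+\varepsilon K)c_j+C\varepsilon\sum_{|k-j|\le3}x_k.$$
For $\theta>0$, the quantity $\sup_jx_j/(c_j+\theta)$ is finite. By (13), we can absorb the last term in this quantity when $\varepsilon$ is small. Letting $\theta\to0$ gives $x_j\lesssim(1+\varepsilon K)c_j$.

Since $\Delta_j\Theta_z(G)=(b-I)\Delta_jg+H_j$, estimate (17) yields
$$\|\Delta_j\Theta_z(G)\|\le C'(1+\varepsilon K)c_j,$$
where we may take $C'\ge1$. Choose $K=2C'$ and then $\varepsilon_s\le1/K$. Then $\Theta_z$ preserves $\mathcal B'$, so its fixed point lies in $\mathcal B'$.

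By (12), the series $\sum\Delta_jJG$ converges in $E^s_1$, with tails controlled by those of $(2^{js}c_j)$ in $\ell^2$. The map $z\mapsto(2^{js}c_j)$ is continuous into $\ell^2$, so these tails are uniformly small on compact sets. ∎

### Proof of Theorem B, part 3

Truncate $a$ beyond the range of $u$ on $[0,T]$. The function $u-e^{t\Delta}u_0$ is uniformly continuous, and $[e^{t\Delta}u_0]_\tau\le[u_0]_\tau$. Hence $\sup_{t\le T}[u(t)]_\tau\to0$ as $\tau\to0$.

By Lemma 6, we can divide $[0,T]$ into finitely many intervals on each of which the restarted heat solution has $\mathcal N\le\varepsilon_s$ and $u$ has mean oscillation at most $\delta_0$. On each interval, $u$ is the solution of Proposition 5. Apply Proposition 7 successively. ∎

### Proof of Theorem C

*Existence in part 1.* We have $H^{d/2}\subset b^0$ continuously. By Lemma 6,
$$\mathcal N_T(z)\lesssim[u_0]_T+\|F\|_{L^2(0,T;H^{d/2-1})}.$$
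For small $T$, we thus have $\mathcal N_T(z)\le\varepsilon_{d/2}$ on a neighbourhood of the given data. Proposition 7 gives solutions in $E^{d/2}_T$.

*Continuity.* If the data converge, then $z_k\to z$ in $E^{d/2}_T$. Lemma 6(c) and Proposition 5(c) give $u_k-z_k\to u-z$ in $L^\infty_tB^{-1/4}_{\infty,\infty}$. Hence $P_ju_k\to P_ju$ in $E^{d/2}_T$ for each $j$. The uniform tail estimate in Proposition 7 gives $u_k\to u$ in $E^{d/2}_T$.

*Uniqueness.* Let $u\in E^{d/2}_T$ be any solution. Then $\nabla u\in L^n$ by Lemma 6(c). By (2), (4) and the rescaled Lemma 4(a),
$$\operatorname{osc}_\tau u\le\mathcal N_\tau(z)+C\|\nabla u\|_{L^n((0,\tau)\times\mathbb T^d)}\longrightarrow0\qquad(\tau\to0).$$
By Proposition 5, two such solutions agree for a short time. Restarting at their last time of agreement proves uniqueness.

*Part 2.* Take $M>\|u_0\|_\infty$, truncate beyond $M+1$, and apply part 1. For small $T$, estimate (11) holds on a neighbourhood of the data, so the truncation is inactive. For uniqueness, truncate beyond the ranges of both solutions. ∎

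## 6. Proof of Theorem D

### 6.1 A solution starting from zero

Put $\mathcal L=\Delta+\frac12y\cdot\nabla$. The function $U=\Phi(x/\sqrt t)$ solves the unforced equation for $t>0$ precisely when
$$\mathcal L\Phi+\sum_k\partial_k(Z\,\partial_k\Phi)=0,\qquad Z=A(\Phi)-I.\tag{18}$$
We first construct $\Phi$ and a nilpotent matrix $Z(y)$. We then show that $Z$ is a smooth function of $\Phi$.

**Two radial profiles.** Define
$$\varphi=e^\Delta|\cdot|,\qquad\psi(y)=\int_0^1(1-\sigma)^{(d-1)/2}\Gamma(\sigma,y)\,d\sigma\quad(y\ne0).$$
The function $\sqrt t\,\varphi(x/\sqrt t)=e^{t\Delta}|x|$ solves the heat equation. So does
$$\sqrt t\,\psi(x/\sqrt t)=\int_0^t\tau^{(d-1)/2}\Gamma(t-\tau,x)\,d\tau$$
for $x\ne0$. Therefore $\mathcal L\varphi=\varphi/2$ everywhere, and $\mathcal L\psi=\psi/2$ off the origin.

The Hessian $D^2\varphi=e^\Delta D^2|\cdot|$ is positive definite. Thus $\nabla\varphi$ is an injective immersion, and it vanishes only at $0$.

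As a function of $r=|y|$, the profile $\psi$ satisfies $\psi>0$, $\psi'<0$ and
$$\psi''=\frac12\psi-\Big(\frac{d-1}r+\frac r2\Big)\psi'>0.$$
Hence, on $\mathbb R^d\setminus\{0\}$, the map $\nabla\psi=\psi'(r)y/r$ is injective and nonzero, and $D^2\psi$ is invertible. The function $\psi$ and all its derivatives decay rapidly at infinity.

**The profile $\Phi$.** Choose smooth radial functions $f_1,f_2,\theta$ such that:

* $f_1=0$ for $r\le1/4$, and $f_1=\psi$ for $r\ge1/2$;
* $f_2=\varphi$ for $r\le2$, and $f_2=0$ for $r\ge3$;
* $\theta$ is compactly supported in $\{1<r<5\}$, equals $1$ for $2\le r\le3$, and has integral zero.

Define the Schwartz function
$$\Phi=(\nabla f_1,\nabla f_2,\theta):\mathbb R^d\to\mathbb R^d\times\mathbb R^d\times\mathbb R.$$

Put $h_i=(\frac12-\mathcal L)f_i$. Then $h_1$ is supported in $\{1/4\le r\le1/2\}$, and $h_2$ is supported in $\{2\le r\le3\}$. Since $\mathcal L\nabla=\nabla(\mathcal L-\frac12)$, we have $\mathcal L\nabla f_i=-\nabla h_i$.

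The radial function $\mathcal L\theta$ has integral $-\frac d2\int\theta=0$. So the vector field
$$H(y)=-\frac y{r^d}\int_0^r(\mathcal L\theta)(\sigma)\,\sigma^{d-1}\,d\sigma$$
is compactly supported in $\{1<r<5\}$, and $\operatorname{div}H=-\mathcal L\theta$.

**The matrix $Z$.** In blocks of sizes $d,d,1$, set $Z=Z_1+Z_2$, where
$$Z_1=\begin{pmatrix}0&h_1(D^2\varphi)^{-1}&0\\0&0&0\\0&0&0\end{pmatrix},\qquad Z_2=\begin{pmatrix}0&0&0\\h_2(D^2\psi)^{-1}&0&0\\H^{\mathsf T}(D^2\psi)^{-1}&0&0\end{pmatrix}.$$
These matrices are smooth and have disjoint compact supports avoiding the origin. We have $f_2=\varphi$ near the support of $Z_1$, and $f_1=\psi$ near the support of $Z_2$. Therefore
$$Z\,\partial_k\Phi=(h_1e_k,\ h_2e_k,\ H_k).$$
Taking the divergence gives $(\nabla h_1,\nabla h_2,\operatorname{div}H)=-\mathcal L\Phi$. This is the differential equation in (18).

**The map $\Phi$ is an injective immersion.** The second block is an immersion for $r<2$, and the first is an immersion for $r>1/2$. Suppose that $\Phi(y)=\Phi(y')$, with $|y|\le|y'|$.

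* If $|y'|\le2$, the second block gives $y=y'$.
* If $|y|\ge1/2$, the first block gives $y=y'$.
* Otherwise $|y|<1/2$ and $|y'|>2$. Then $\theta(y')=\theta(y)=0$, so $|y'|>3$. The second block gives $\nabla\varphi(y)=0$, hence $y=0$. The first block then gives $\nabla\psi(y')=0$, which is impossible.

**The matrix $A$.** We have $\Phi(0)=0$, and $\Phi\to0$ at infinity. Thus $\Phi:\mathbb R^d\setminus\{0\}\to\mathbb R^N\setminus\{0\}$ is a proper injective immersion. Its image is a closed embedded submanifold of $\mathbb R^N\setminus\{0\}$.

Extend $Z_i\circ\Phi^{-1}$, entry by entry, to matrices $\widetilde Z_i\in C_c^\infty(\mathbb R^N\setminus\{0\})$. Keep the zero blocks zero, and keep the two supports disjoint. Put
$$A=I+\widetilde Z_1+\widetilde Z_2.$$
The block forms and the disjoint supports give $(A-I)^2=0$. In particular, $A$ has spectrum $\{1\}$ and satisfies (U). By construction, (18) holds.

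For $\sigma\ge0$,
$$\|U(t)\|_{\dot H^\sigma}^2=t^{d/2-\sigma}\|\Phi\|_{\dot H^\sigma}^2.$$
If $0\le s<d/2$, it follows that $U(t)\to0$ in $H^s$ and that $U\in L^2(0,T;H^{s+1})$. This proves the assertion on $\mathbb R^d$.

**The torus.** Take $\zeta\in C_c^\infty(B_{1/2})$, with $0\le\zeta\le1$ and $\zeta=1$ on $B_{1/4}$. Let $V$ be the periodization of $\zeta U$. Since $A=I$ near $0$, for small $T$ we have $A(U)=A(\zeta U)=I$ whenever $t\le T$ and $|x|\ge1/8$. So $V$ solves (1) with zero initial value and the periodized force
$$F=-2\nabla\zeta\cdot\nabla U-U\Delta\zeta.$$
This force is smooth up to $t=0$, because $\Phi$ is a Schwartz function.

After decreasing $T$, Theorem B gives a continuous solution $u$ with the same data, which lies in every $E^s_T$. As $t\to0$, we have $\|u(t)\|_\infty\to0$, whereas $\|V(t)\|_\infty\to\|\Phi\|_\infty>0$. Hence $u\ne V$.

Finally, decrease $T$ once more and consider the smooth solutions $V(\tau+\cdot)$. Their data are uniformly bounded and converge to $(0,F)$ in $\mathcal D^s_T$ as $\tau\to0$, for every $s<d/2$. The solutions converge to $V$ rather than to $u$. This proves part 1.

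### 6.2 Nonexistence for unbounded endpoint data

Choose $f\in H^{d/2}(\mathbb T^d)$ that is unbounded above and smooth away from one point. Put $v=e^{t\Delta}f$. For every integer $k\ge1$, the set $\{v>k\}\subset(0,1)\times\mathbb T^d$ has measure $m_k>0$.

Choose a smooth $\phi\ge0$ with $\phi\ge k/m_k$ on $[k,\infty)$ for every $k$. Then $\phi(v)$ is not integrable on $(0,1)\times\mathbb T^d$. Since $v$ is bounded for $t\ge T>0$, the function $\phi(v)$ is not integrable on any $(0,T)\times\mathbb T^d$.

Take
$$A(u_1,u_2)=\begin{pmatrix}1&0\\\phi'(u_1)&1\end{pmatrix},\qquad u_0=(f,0).$$
Suppose that $u\in E^{d/2}_T$ has this initial value and solves the equation in distributions for $t>0$. Then $u_1=v$, and $\Delta\phi(v)=\partial_tu_2-\Delta u_2$. The functions $W_\tau=\int_\tau^T\phi(v)\,dt$ therefore satisfy
$$\Delta W_\tau=u_2(T)-u_2(\tau)-\Delta\int_\tau^Tu_2\,dt.$$
The right side is bounded in $H^{-2}$ as $\tau\to0$. Hence $W_\tau-\langle W_\tau\rangle_{\mathbb T^d}$ is bounded in $L^2$.

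On a ball away from the singularity of $f$, the function $v$ is bounded, and so is $W_\tau$, uniformly in $\tau$. The means $\langle W_\tau\rangle_{\mathbb T^d}$ are therefore bounded. By monotone convergence, $\phi(v)$ is integrable on $(0,T)\times\mathbb T^d$, a contradiction. ∎
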